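\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}

\title{A short proof of the Colin--Ohta theorems on standing waves
and ground states for a system of nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colin and Ohta classified the ground states of a quadratic Schr\"odinger
system from plasma physics, and decided the stability of its standing waves
along the bifurcating branches and at the bifurcation point.
We derive all these results from the variations of one explicit function,
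evaluated at the ratio of the $L^3$ norms of the two components.
Apart from well-posedness, only classical facts on the single equation are used.
The same argument gives instability at the turning point of the branch.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

This paper is concerned with the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
i\partial_tu_1=-\Delta u_1-\kappa |u_1|u_1-\gamma \overline{u_1}u_2, \\
i\partial_tu_2=-2\Delta u_2-2|u_2|u_2-\gamma u_1^2,
\end{array}\right.
\qquad (t,x)\in\R\times\R^N,
\end{equation}
where $N\le 3$, $\kappa\in\R$ and $\gamma>0$.
It comes from a model of Raman amplification \cite{CCO1,CCO2}.
For $\omega>0$, let $\varphi_\omega\in H^1(\R^N)$ be the positive radial solution of
$-\Delta\varphi+\omega\varphi=\varphi^2$.
Then \eqref{sys} has the semi-trivial standing wave
$(0,e^{2i\omega t}\varphi_\omega)$, and a branch of standing waves with profiles
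$(\alpha\varphi_\omega,\beta\varphi_\omega)$ leaves it at $\gamma=1$.

Colin and Ohta \cite{CO} studied these waves by several methods.
Away from the bifurcation point, they diagonalize the linearized system and
apply the abstract theorems of \cite{GSS,oht2}.
At that point, they prove a degenerate version of the instability
theorem of \cite{oht2}, and they obtain stability by the method of \cite{sha}.
Their classification of the ground states combines an existence theorem,
inequalities for the norms of the components in the manner of Sirakov \cite{sir},
and the geometry of a line, an ellipse and a circle.

A shorter route to the ground states is now known.
Correia \cite{cor} and Masaki \cite{mas} describe the ground states of homogeneous
systems through the extrema of the nonlinear potential on the unit sphere,
and results of \cite{CO} are recovered in this way in \cite{mas}.
However, the general stability and instability theorems of \cite{mas} concern
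ground states only, while \cite{CO} also treats stable and unstable excited states.

We also use the potential on the sphere, but we evaluate it at the pair of norms
$(\|u_1\|_{L^3},\|u_2\|_{L^3})$. This pair moves continuously in time, so that
local maxima are as useful as global ones. H\"older's and Jensen's inequalities
then compare the energy of \eqref{sys} with that of the single equation
(Proposition \ref{prop:key}). This one estimate serves for stability and for
instability, whether the wave is degenerate or not.
We need no spectral analysis of the linearized system, no abstract stability or
instability theorem, and no existence theory for the ground states of the system.

\subsection{Notation and Definitions}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, and we give
$X=H^1(\R^N,\C)^2$ its usual real inner product.
Integrals are taken over $\R^N$. For $\vec u=(u_1,u_2)$, put
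\begin{align*}
&\NL(\vec u)=\Big(\kappa|u_1|u_1+\gamma\overline{u_1}u_2,\
|u_2|u_2+\frac{\gamma}{2}u_1^2\Big), \\
&V(\vec u)=\kappa\|u_1\|_3^3+\|u_2\|_3^3
+\frac{3\gamma}{2}\Re\int u_1^2\overline{u_2}\,dx, \\
&E(\vec u)=\frac12\|\nabla\vec u\|_2^2-\frac13V(\vec u), \qquad
Q(\vec u)=\frac12\|\vec u\|_2^2 .
\end{align*}
Every datum in $X$ gives a unique solution of \eqref{sys} in
$C(\R,X)\cap C^1(\R,X^*)$, along which $E$ and $Q$ are constant
(see \cite[Chapter 4]{caz}). The symmetries are
$G(\theta)\vec u=(e^{i\theta}u_1,e^{2i\theta}u_2)$ and
$\tau_y\vec u=\vec u(\cdot-y)$, and we set
$$\dist(\vec u,\vec v)=\inf_{\theta\in\R,\,y\in\R^N}
\|\vec u-G(\theta)\tau_y\vec v\|_X.$$
The critical points of the action $S_\omega=E+\omega Q$ are the solutions of
\begin{equation}\label{sp}
-\Delta\vec\phi+\omega\vec\phi=\NL(\vec\phi), \qquad \vec\phi\in X,
\end{equation}
and each of them gives a standing wave $G(\omega t)\vec\phi$.
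The set $\mathcal{G}_\omega$ of ground states consists of the nonzero solutions
of \eqref{sp} whose action is least among all nonzero solutions.

\begin{definition}
The wave $G(\omega t)\vec\phi$ is {\it stable} if to each $\varepsilon>0$ there
corresponds $\delta>0$ such that every solution of \eqref{sys} with
$\|\vec u(0)-\vec\phi\|_X<\delta$ satisfies $\dist(\vec u(t),\vec\phi)<\varepsilon$
for all $t\ge0$. It is {\it unstable} if it is not stable.
\end{definition}

\subsection{Main Results}

Let $D=\kappa^2+2\gamma(\gamma-1)$. When $D\ge0$, put
$$\alpha_\pm=\frac{(2-\gamma)\kappa\pm\gamma\sqrt D}{2\kappa^2+\gamma^3}, \qquad
\beta_\pm=\frac{\kappa^2+\gamma^2\pm\kappa\sqrt D}{2\kappa^2+\gamma^3}.$$
We keep the parameter regions of \cite{CO}. With
$\kappa_c(\gamma)=\frac12(\gamma+2)\sqrt{1-\gamma}$, they are the following subsets
of the half-plane $\{(\kappa,\gamma):\gamma>0\}$:
\begin{align*}
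&\mathcal{J}_1=\{\gamma>1\}\cup\{\gamma=1,\ \kappa>0\}, \\
&\mathcal{J}_2=\{\gamma<1,\ \kappa>\sqrt{2\gamma(1-\gamma)}\}, \qquad
\mathcal{J}_3=\{\gamma<1,\ \kappa=\sqrt{2\gamma(1-\gamma)}\}, \\
&\mathcal{K}_1=\mathcal{J}_1\cup\{\gamma<1,\ \kappa>\kappa_c(\gamma)\}, \qquad
\mathcal{K}_3=\{\gamma<1,\ \kappa=\kappa_c(\gamma)\},
\end{align*}
and $\mathcal{K}_2$ is the complement of $\mathcal{K}_1\cup\mathcal{K}_3$.

\begin{theorem}\label{thm1}
Let $N\le3$ and $\omega>0$. The wave $G(\omega t)\vec\phi$ is stable in each of
the following cases.
\par\noindent $({\rm 1})$ \ $(\kappa,\gamma)\in\mathcal{J}_1\cup\mathcal{J}_2$ and
$\vec\phi=(\alpha_+\varphi_\omega,\beta_-\varphi_\omega)$.
\par\noindent $({\rm 2})$ \ $\gamma=1$, $\kappa\le0$ and $\vec\phi=(0,\varphi_\omega)$.
\par\noindent $({\rm 3})$ \ $\gamma<1$ and $\vec\phi=(0,\varphi_\omega)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $N\le3$ and $\omega>0$. The wave $G(\omega t)\vec\phi$ is unstable in each of
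the following cases.
\par\noindent $({\rm 1})$ \ $(\kappa,\gamma)\in\mathcal{J}_2$ and
$\vec\phi=(\alpha_-\varphi_\omega,\beta_+\varphi_\omega)$.
\par\noindent $({\rm 2})$ \ $\gamma=1$, $\kappa>0$ and $\vec\phi=(0,\varphi_\omega)$.
\par\noindent $({\rm 3})$ \ $(\kappa,\gamma)\in\mathcal{J}_3$ and
$\vec\phi=(\alpha_-\varphi_\omega,\beta_+\varphi_\omega)$.
\end{theorem}

Let $\mathcal{G}_\omega^0$ and $\mathcal{G}_\omega^1$ be the orbits of
$(0,\varphi_\omega)$ and of $(\alpha_+\varphi_\omega,\beta_-\varphi_\omega)$
under the maps $G(\theta)\tau_y$.

\begin{theorem}\label{thm3}
Let $N\le3$ and $\omega>0$. Then $\mathcal{G}_\omega$ equals
$\mathcal{G}_\omega^1$ for $(\kappa,\gamma)\in\mathcal{K}_1$,
$\mathcal{G}_\omega^0$ for $(\kappa,\gamma)\in\mathcal{K}_2$, and
$\mathcal{G}_\omega^0\cup\mathcal{G}_\omega^1$ for $(\kappa,\gamma)\in\mathcal{K}_3$.
\end{theorem}

\begin{remark}
These statements contain all five main results of \cite{CO}.
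Theorem \ref{thm1} (1), (2) gives Theorems 2 and 5 there,
Theorem \ref{thm2} (1), (2) gives Theorems 3 and 4, and
Theorem \ref{thm3} is Theorem 6.
The turning point in Theorem \ref{thm2} (3) is left aside in \cite{CO}.
Theorem \ref{thm1} (3) is one half of the introductory Theorem 1 of \cite{CO},
for whose proof that paper refers to \cite{CCO1,CCO2}.
We do not discuss the other half, the instability of the semi-trivial wave
for $\gamma>1$.
\end{remark}

Section \ref{sect2} contains the reduction to one variable and the energy estimate.
Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in
Sections \ref{sect3}, \ref{sect4} and \ref{sect5}, respectively.

\section{Reduction to One Variable}\label{sect2}

The scaling $\vec u\mapsto\omega\vec u(\omega t,\sqrt\omega x)$ allows us to
take $\omega=1$ from now on. We drop the subscript $\omega$ and put
$M=\|\varphi\|_3^3=\|\varphi\|_{H^1}^2$.
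The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{The Single Equation}

Let $E_0(f)=\frac12\|\nabla f\|_2^2-\frac13\|f\|_3^3$ and
$\mathcal{O}=\{e^{i\theta}\tau_y\varphi:\theta\in\R,\ y\in\R^N\}$.
We use two classical facts.

\begin{lemma}\label{lem:scalar}
$({\rm 1})$ \ Every $f\in H^1(\R^N,\C)$ satisfies
$\|\varphi\|_3\|f\|_3^2\le\|f\|_{H^1}^2$, with equality only if
$f$ is a non-negative multiple of an element of $\mathcal{O}$.
\par\noindent $({\rm 2})$ \ There is $c>0$ such that, for every $f\in H^1(\R^N,\C)$
with $\|f\|_2=\|\varphi\|_2$, some $f_*\in\mathcal{O}$ satisfies
$E_0(f)-E_0(\varphi)\ge c\|f-f_*\|_{H^1}^2$.
\end{lemma}

\begin{proof}
Part (1) is the sharp Sobolev inequality (see \cite{caz,wil}), with the uniqueness
theorem of \cite{kwo}. For (2), let $d(f)$ be the $H^1$ distance from $f$ to the closed
set $\mathcal{O}$. Weinstein's estimate \cite{wei1,wei2}, whose nondegeneracy
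hypothesis holds by \cite{kwo}, states that $E_0(f)-E_0(\varphi)\ge c\,d(f)^2$
when $d(f)$ is small.
The same bound holds for large $d(f)$, since
$E_0(f)\ge\frac14\|\nabla f\|_2^2-C$ by the Gagliardo--Nirenberg inequality.
The intermediate range is covered by the theorem of Cazenave and Lions \cite{CL}:
$\varphi$ minimizes $E_0$ under the constraint $\|f\|_2=\|\varphi\|_2$,
and $d(f_n)\to0$ along every minimizing sequence.
\end{proof}

\subsection{The Ratio of the Norms}

For $\vec u\in X$ with $u_2\ne0$, we define
\begin{align*}
&\sigma(\vec u)=\|u_1\|_3/\|u_2\|_3, \qquad
r(\vec u)=(\|u_1\|_3^2+\|u_2\|_3^2)^{1/2}, \\
&H(\vec u)=\|u_1\|_3^2\|u_2\|_3-\Re\int u_1^2\overline{u_2}\,dx.
\end{align*}
These quantities are invariant under $G(\theta)\tau_y$, and $H\ge0$ by
H\"older's inequality. By definition,
\begin{equation}\label{V}
V(\vec u)=g(\sigma(\vec u))\,r(\vec u)^3-\frac{3\gamma}{2}H(\vec u), \qquad
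g(s):=\frac{1+\frac32\gamma s^2+\kappa s^3}{(1+s^2)^{3/2}}\quad(s\ge0).
\end{equation}
Differentiation gives
\begin{equation}\label{g'}
g'(s)=\frac{3s\,q(s)}{(1+s^2)^{5/2}}, \qquad
q(s):=\gamma-1+\kappa s-\frac{\gamma}{2}s^2,
\end{equation}
and the roots of $q$ are $s_\pm=(\kappa\pm\sqrt D)/\gamma$.

Let $s_0\ge0$ be a critical point of $g$, that is, $s_0q(s_0)=0$. We associate with it
\begin{equation}\label{phi}
(\alpha,\beta)=\frac{(s_0,1)}{1+\gamma s_0^2/2}, \qquad
\rho=(\alpha^2+\beta^2)^{1/2}, \qquad \vec\phi=(\alpha\varphi,\beta\varphi).
\end{equation}
Substitution shows that $\NL(\pm\alpha,\beta)=(\pm\alpha,\beta)$, so $\vec\phi$
solves \eqref{sp}. Taking the scalar product of $\NL(\alpha,\beta)=(\alpha,\beta)$
with $(\alpha,\beta)$, we get
\begin{equation}\label{rho}
\rho\,g(s_0)=1.
\end{equation}
The values $s_0=0$, $s_+$, $s_-$ give
$(\alpha,\beta)=(0,1)$, $(\alpha_+,\beta_-)$, $(\alpha_-,\beta_+)$, respectively.

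\begin{lemma}\label{lem:g}
$({\rm 1})$ \ In $\mathcal{J}_1$, we have $s_-\le0<s_+$, and $g$ increases on
$[0,s_+]$ and decreases on $[s_+,\infty)$.
\par\noindent $({\rm 2})$ \ In $\mathcal{J}_2$, we have $0<s_-<s_+$, and $g$
increases on $[s_-,s_+]$ and decreases on $[0,s_-]$ and on $[s_+,\infty)$.
\par\noindent $({\rm 3})$ \ Outside $\mathcal{J}_1\cup\mathcal{J}_2$, $g$ decreases
on $[0,\infty)$. In $\mathcal{J}_3$, we have $s_-=s_+>0$.
\par\noindent In each case the monotonicity is strict.
\end{lemma}

\begin{proof}
This follows from \eqref{g'}, $s_++s_-=2\kappa/\gamma$ and $s_+s_-=2(1-\gamma)/\gamma$.
\end{proof}

The term $H$ ties together the phases and the positions of the two components.

\begin{lemma}\label{lem:H}
Let $\vec w=(m_1\varphi_1,m_2\varphi_2)$ with $m_1\ge0$, $m_2>0$ and
$\varphi_1,\varphi_2\in\mathcal{O}$. Then, for some $\theta$ and $y$,
$$\frac{m_2}{2}\,\|\vec w-G(\theta)\tau_y(m_1\varphi,m_2\varphi)\|_X^2\le H(\vec w).$$
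\end{lemma}

\begin{proof}
After a symmetry we have $\varphi_2=\varphi$. Since $G(\pi)$ only changes the sign of
the first component, we may also assume $\varphi_1=e^{i\theta}\tau_y\varphi$ with
$|\theta|\le\pi/2$. By the equation for $\varphi$,
$I:=\int(\tau_y\varphi)^2\varphi\,dx=(\tau_y\varphi,\varphi)_{H^1}$, and $I>0$. Hence
$$H(\vec w)=m_1^2m_2(M-I\cos2\theta)\ge m_1^2m_2(M-I\cos\theta)
=\frac{m_1^2m_2}{2}\|\varphi_1-\varphi\|_{H^1}^2. \qedhere$$
\end{proof}

We also note that $f\mapsto\|f\|_3^2$ has a Lipschitz derivative on $L^3$.
Indeed, it is $C^2$ away from $0$, where its second derivative is bounded by
H\"older's inequality. Thus
\begin{equation}\label{smooth}
\|f+h\|_3^2=\|f\|_3^2+\frac{2}{\|f\|_3}\Re\int|f|f\,\overline h\,dx+O(\|h\|_3^2),
\end{equation}
where the middle term is $0$ if $f=0$.

\subsection{The Energy Estimate}

Fix a critical point $s_0\ge0$ of $g$, and let $\vec\phi$ be given by \eqref{phi}.
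The curve
$$\Phi_s=\frac{\rho}{\sqrt{1+s^2}}\,(s\varphi,\varphi), \qquad s\in\R,$$
passes through $\Phi_{s_0}=\vec\phi$. For $s\ge0$, we have $\sigma(\Phi_s)=s$,
$Q(\Phi_s)=Q(\vec\phi)$ and, by \eqref{V} and \eqref{rho},
\begin{equation}\label{curve}
E(\Phi_s)=\rho^2E_0(\varphi)-\frac{M\rho^3}{3}\big(g(s)-g(s_0)\big).
\end{equation}
The next proposition says that this curve minimizes the energy for a given ratio.

\begin{proposition}\label{prop:key}
There exist $\varepsilon_0,c>0$ such that, if $\dist(\vec u,\vec\phi)<\varepsilon_0$,
$Q(\vec u)=Q(\vec\phi)$ and $s=\sigma(\vec u)$, then
\begin{equation}\label{key}
c\,\dist(\vec u,\Phi_s)^2\le
E(\vec u)-E(\vec\phi)+\frac{r(\vec u)^3}{3}\big(g(s)-g(s_0)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $R$ be the right hand side of \eqref{key}; it tends to $0$ with
$\dist(\vec u,\vec\phi)$.
Write $u_j=m_jf_j$ with $m_j\ge0$ and $\|f_j\|_2=\|\varphi\|_2$,
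taking $f_1=\varphi$ if $u_1=0$. Then $m_1^2+m_2^2=\rho^2$.
By \eqref{rho} and the convexity of $x\mapsto x^{3/2}$,
$$g(s_0)\,r(\vec u)^3
=\rho^2\Big(\sum_j\frac{m_j^2}{\rho^2}\|f_j\|_3^2\Big)^{3/2}
\le\sum_jm_j^2\|f_j\|_3^3.$$
Together with \eqref{V} and $E(\vec\phi)=\rho^2E_0(\varphi)$, this gives
$$R\ge\sum_jm_j^2\big(E_0(f_j)-E_0(\varphi)\big)+\frac{\gamma}{2}H(\vec u).$$
So Lemma \ref{lem:scalar} (2) provides $\vec w=(m_1\varphi_1,m_2\varphi_2)$,
with $\varphi_j\in\mathcal{O}$, such that $\vec z=\vec w-\vec u$ satisfies
$$\|\vec z\|_X^2+H(\vec u)\le CR.$$
Near the orbit of $\vec\phi$, the norm $\|u_2\|_3$ is bounded below, so $H$ has a
Lipschitz derivative there. Since $H\ge0$,
$$H(\vec w)\le H(\vec u+\vec z)+H(\vec u-\vec z)
\le2H(\vec u)+C\|\vec z\|_X^2\le CR.$$
As $m_2$ is close to $\beta>0$, Lemma \ref{lem:H} yields
$\dist(\vec u,\Phi_{s'})\le C\sqrt R$ with $s'=m_1/m_2$.
Finally, $\sigma$ is invariant and Lipschitz near $\vec\phi$, so
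$|s-s'|\le C\sqrt R$, and we may replace $\Phi_{s'}$ by $\Phi_s$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sect3}

We take $s_0=s_+$ in case (1), and $s_0=0$ in cases (2) and (3).
By Lemma \ref{lem:g}, there is a compact neighborhood $U$ of $s_0$ in $[0,\infty)$
on which $g$ attains its maximum only at $s_0$.
The argument now follows the usual scheme of \cite{CL};
see \cite{oht1} for an earlier reduction of a system to the scalar
minimization problem.

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that the wave is unstable. For every small $\varepsilon>0$, there are then
solutions $\vec u_n$ and times $t_n$ with $\vec u_n(0)\to\vec\phi$ and
$\dist(\vec u_n(t_n),\vec\phi)=\varepsilon$.
Choose $\lambda_n\to1$ so that $\vec v_n=\lambda_n\vec u_n(t_n)$ satisfies
$Q(\vec v_n)=Q(\vec\phi)$. Then $E(\vec v_n)\to E(\vec\phi)$ and
$\dist(\vec v_n,\vec\phi)\to\varepsilon$.
If $\varepsilon$ is small enough, then for large $n$ we have
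$s_n:=\sigma(\vec v_n)\in U$ and $r(\vec v_n)\ge c$, and \eqref{key} gives
$$\dist(\vec v_n,\Phi_{s_n})^2+\big(g(s_0)-g(s_n)\big)
\le C\big(E(\vec v_n)-E(\vec\phi)\big)\to0.$$
Both terms on the left are non-negative. Hence $s_n\to s_0$ and
$\dist(\vec v_n,\vec\phi)\to0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sect4}

In all three cases of Theorem \ref{thm2}, the wave corresponds to $s_0=s_-\ge0$.
In particular, $q(s_0)=0$. We work with solutions that are even in $x$;
by uniqueness, even data give such solutions.

\begin{proposition}\label{prop:A}
Assume $q(s_0)=0$. There exist $\varepsilon_1,c,C>0$ with the following property.
Let $\vec u$ be an even solution of \eqref{sys} with $Q(\vec u)=Q(\vec\phi)$,
$E(\vec u)<E(\vec\phi)$ and $\dist(\vec u(t),\vec\phi)<\varepsilon_1$ for all $t\ge0$.
Then there is a bounded $C^1$ function $A:[0,\infty)\to\R$ such that
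\begin{equation}\label{A}
|A'(t)|\ge c\,s|q(s)|-C\eta\,(\eta+|s-s_0|),
\end{equation}
where $s=\sigma(\vec u(t))$ and $\eta=(g(s)-g(s_0))^{1/2}$.
\end{proposition}

Here $\eta$ is real and positive, because \eqref{key} gives
\begin{equation}\label{eta}
\dist(\vec u(t),\Phi_s)^2+\big(E(\vec\phi)-E(\vec u)\big)\le C\big(g(s)-g(s_0)\big).
\end{equation}
Let us see how the theorem follows before turning to the proof.

\begin{proof}[Proof of Theorem \ref{thm2}]
The polynomial $sq(s)=-\frac{\gamma}{2}s(s-s_-)(s-s_+)$ vanishes at $s_0$ to order
$k=1$ in case (1), and to order $k=2$ in cases (2) and (3).
By \eqref{g'}, for $s\ge0$ near $s_0$,
$$s|q(s)|\ge c|s-s_0|^k, \qquad |g(s)-g(s_0)|\le C|s-s_0|^{k+1}.$$
By Lemma \ref{lem:g}, there are $s_1>0$ arbitrarily close to $s_0$ with
$g(s_1)>g(s_0)$. Let $\vec u$ be the solution with $\vec u(0)=\Phi_{s_1}$.
It is even, $Q(\vec u)=Q(\vec\phi)$, and $E(\vec u)<E(\vec\phi)$ by \eqref{curve}.

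Suppose that the wave is stable. Taking $s_1$ close to $s_0$, we can make
$\dist(\vec u(t),\vec\phi)$, and hence $|s-s_0|$, as small as we wish for all $t\ge0$.
The last term in \eqref{A} is $O(|s-s_0|^{(k+3)/2})$, and $(k+3)/2>k$.
Therefore $|A'(t)|\ge c|s-s_0|^k$.
On the other hand, \eqref{eta} gives
$|s-s_0|^{k+1}\ge c\,(E(\vec\phi)-E(\vec u))>0$.
Thus the continuous function $A'$ stays away from $0$ on $[0,\infty)$,
which is impossible since $A$ is bounded.
\end{proof}

The function $A$ below is an explicit form of the Lyapunov functional of
\cite{SS,GSS,oht2}. A formula analogous to \eqref{A'} is used in \cite{KO}
for a cubic system.

\begin{proof}[Proof of Proposition \ref{prop:A}]
We begin with a remark on even functions. If $\vec v$ is even and
$\|\vec v-G(\theta)\tau_y\Phi_s\|_X\le\delta$, with $\delta$ small and $s$ near $s_0$,
then reflection gives $\|\tau_y\varphi-\tau_{-y}\varphi\|_{H^1}\le C\delta$.
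Since $\|\tau_y\varphi-\varphi\|_{H^1}$ is comparable to $\min\{|y|,1\}$,
we get $|y|\le C\delta$ and
\begin{equation}\label{even}
\|\vec v-G(\theta)\Phi_s\|_X\le C\delta.
\end{equation}

\smallskip\noindent{\it Step 1. Definition of $A$.}
By \eqref{even} with $s=s_0$, the modulus of the $C^1$ function
$t\mapsto\int u_2(t)\varphi\,dx$ stays close to $\beta\|\varphi\|_2^2$.
So there is a real $C^1$ function $\vartheta$ such that
$\vec v(t)=G(-\vartheta(t))\vec u(t)$ satisfies $\int v_2\varphi\,dx>0$. Put
$$A=\Im\int v_1\varphi\,dx, \qquad b_j=\Re\int v_j\varphi\,dx, \qquad
F_j=\Re\int\big(\varphi v_j-\NL_j(\vec v)\big)\varphi\,dx.$$
The function $A$ is bounded by conservation of $Q$. For $j=1,2$, we have
$i\partial_tv_j=j(-\Delta v_j+\vartheta'v_j-\NL_j(\vec v))$.
Testing with $\varphi$, using $-\Delta\varphi=\varphi^2-\varphi$
and taking real parts, we find
$$-A'=F_1+(\vartheta'-1)b_1, \qquad 0=F_2+(\vartheta'-1)b_2.$$
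Hence
\begin{equation}\label{A'}
b_2A'=b_1F_2-b_2F_1.
\end{equation}

\smallskip\noindent{\it Step 2. Position of $\vec v$.}
Fix $t$. By \eqref{eta} and \eqref{even}, $\vec v=G(\theta)\Phi_s+O(\eta)$ in $X$
for some $\theta$. Since $\int v_2\varphi\,dx>0$, we have $e^{2i\theta}=1+O(\eta)$,
so $\vec v=\Phi_{\pm s}+O(\eta)$ for one of the two signs.
Let $\vec a\varphi$, with $\vec a\in\R^2$, be the orthogonal projection of $\vec v$
in $X$ onto the real plane $\R^2\varphi$, and put $\vec z=\vec v-\vec a\varphi$.
This plane contains $\Phi_{\pm s}$, and $(1-\Delta)\varphi=\varphi^2$. Thus
\begin{equation}\label{az}
\Re\int\varphi^2\vec z\,dx=0, \qquad \|\vec z\|_X\le C\eta, \qquad
\vec a=(\pm\alpha,\beta)+O(\eta+|s-s_0|).
\end{equation}

\smallskip\noindent{\it Step 3. Expansion of \eqref{A'}.}
The map $\NL$ is positively homogeneous of degree $2$, has a Lipschitz derivative,
and commutes with complex conjugation. So we have pointwise
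$$\Re\NL(\vec v)=\varphi^2\NL(\vec a)+\varphi\,\NL'(\vec a)\Re\vec z+O(|\vec z|^2).$$
By \eqref{az}, the linear terms drop out of $\vec F$, and
$$\vec F=M\big(\vec a-\NL(\vec a)\big)+O(\eta^2), \qquad
\vec b=\|\varphi\|_2^2\,\vec a+O(\eta).$$
Moreover, $\vec a-\NL(\vec a)=O(\eta+|s-s_0|)$, because $\NL$ fixes $(\pm\alpha,\beta)$.
With $p=|a_1|/a_2$, we have the identity
$a_2\NL_1(\vec a)-a_1\NL_2(\vec a)=a_1a_2^2\,q(p)$. Therefore \eqref{A'} gives
\begin{equation}\label{Ap}
b_2|A'|=M\|\varphi\|_2^2\,a_2^3\,p|q(p)|+O\big(\eta\,(\eta+|s-s_0|)\big).
\end{equation}

It remains to replace $p$ by $s$. By \eqref{smooth} and \eqref{az},
$\|v_j\|_3^2=a_j^2\|\varphi\|_3^2+O(\eta^2)$, so $s^2=p^2+O(\eta^2)$. The function
$$x\mapsto\sqrt x\,q(\sqrt x)=(\gamma-1)x^{1/2}+\kappa x-\frac{\gamma}{2}x^{3/2}$$
is Lipschitz near $s_0^2$ in $[0,\infty)$. This is clear if $s_0>0$,
and if $s_0=0$, then $q(s_0)=0$ forces $\gamma=1$.
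Hence $pq(p)=sq(s)+O(\eta^2)$.
Since $a_2$ and $b_2$ lie between two positive constants,
\eqref{A} follows from \eqref{Ap}.
\end{proof}

\section{Ground States}\label{sect5}

By Lemma \ref{lem:g}, $g$ attains its maximum $g_*\ge g(0)=1$ on $[0,\infty)$,
and the maximum points belong to $\{0,s_+\}$.

\begin{lemma}\label{lem:max}
The set of maximum points of $g$ is $\{s_+\}$ in $\mathcal{K}_1$,
$\{0\}$ in $\mathcal{K}_2$, and $\{0,s_+\}$ in $\mathcal{K}_3$.
\end{lemma}

\begin{proof}
Let $\gamma<1$. For $\kappa=\kappa_c(\gamma)$, we have $D=(1-\gamma)(2-\gamma)^2/4>0$,
so every $\kappa\ge\kappa_c(\gamma)$ gives a point of $\mathcal{J}_2$.
Hence Lemma \ref{lem:g} settles all cases outside $\mathcal{J}_2$.
In $\mathcal{J}_2$, \eqref{phi} and \eqref{rho} give
$g(s_+)=(1+\gamma s_+^2/2)/\sqrt{1+s_+^2}$, so $g(s_+)-1$ has the sign of
$$\gamma s_+-2\sqrt{1-\gamma}=\kappa+\sqrt D-2\sqrt{1-\gamma}.$$
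This quantity is strictly increasing in $\kappa$ and vanishes at
$\kappa=\kappa_c(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\vec u$ be a nonzero solution of \eqref{sp}, and put $r=r(\vec u)$.
We have $u_2\ne0$, since otherwise the second equation gives $u_1=0$.
Testing \eqref{sp} with $\vec u$, we get $\|\vec u\|_X^2=V(\vec u)=6S(\vec u)$.
By Lemma \ref{lem:scalar} (1) and \eqref{V},
\begin{equation}\label{chain}
\|\varphi\|_3\,r^2\le\|\vec u\|_X^2=V(\vec u)\le g(\sigma(\vec u))\,r^3\le g_*r^3.
\end{equation}
Thus $r\ge\|\varphi\|_3/g_*$ and $6S(\vec u)\ge M/g_*^2$.
If $s_0$ is a maximum point of $g$, then the solution \eqref{phi} has
$6S(\vec\phi)=\rho^2M=M/g_*^2$ by \eqref{rho}.
So its orbit consists of ground states.

Conversely, let $\vec u$ be a ground state. Then $6S(\vec u)=M/g_*^2$, which forces
$r=\|\varphi\|_3/g_*$ and equality throughout \eqref{chain}.
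The last equality says that $s_0:=\sigma(\vec u)$ is a maximum point of $g$.
Hence $r=\rho\|\varphi\|_3$ and $(\|u_1\|_3,\|u_2\|_3)=\|\varphi\|_3(\alpha,\beta)$.
The first equality and Lemma \ref{lem:scalar} (1) then give
$\vec u=(\alpha\varphi_1,\beta\varphi_2)$ with $\varphi_j\in\mathcal{O}$,
and the remaining one gives $H(\vec u)=0$.
By Lemma \ref{lem:H}, $\vec u$ lies in the orbit of $(\alpha\varphi,\beta\varphi)$.
The theorem now follows from Lemma \ref{lem:max}.
\end{proof}

\end{document}
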